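\documentclass[twocolumn,pre,aps,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\tr}{{\rm tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Heat distribution in open quantum systems without maximum entropy production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the heat exchanged by a relaxing open quantum system without assuming that its state remains thermal. For Markovian dynamics with detailed balance, we derive a formula for the heat moment generating function whose only inputs are the partition function and the law of cooling, that is, the time dependence of the mean energy. It contains the known formula for maximum entropy production, whose hypothesis selects a set of dynamics of measure zero once there are three energy levels. We prove that the new formula is exact for every finite-dimensional Hamiltonian, every connected network of transitions and almost all rates. A sum rule on the same inputs certifies exactness, and two-sided bounds cover the remaining cases. Applications include almost every system of spins with all-to-all interactions and Ohmic damping. Companion formulas dispense with detailed balance, and with the Markov and weak-coupling approximations.
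\end{abstract}

\maketitle

\textit{Introduction.}---Fluctuation theorems are among the few exact statements that hold arbitrarily far from equilibrium \cite{Seifert,Esposito}. If a system prepared at inverse temperature $\beta_1$ absorbs heat $Q$ from a reservoir at $\beta_2$, they require $\langle e^{\Delta\beta Q}\rangle=1$, with $\Delta\beta=\beta_2-\beta_1$ \cite{JW}. (We set $k_B=\hbar=1$.) Such relations constrain the heat distribution $P_t(Q)$, but they are far from fixing it.

The full distribution is known in closed form for special models, notably the damped oscillator \cite{Denzler,SMV}. Counting statistics and path integrals \cite{Esposito,Funo} apply more widely, but they start from the microscopic dynamics, which is often unknown. One would like to obtain the fluctuations from mean values instead. It is not clear that this can be done: for a given preparation, a relaxation mode that is absent from the mean heat can appear in higher cumulants \cite{Neto}.

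We know of two general results in this direction. Bunin and Kafri \cite{BK} obtained the energy variance from the mean energy flow and the density of states. Their result holds to leading order in the system size, when energy is exchanged in small steps and the system equilibrates internally between them. Salazar, Mac\^edo and Vasconcelos \cite{SMV} obtained the whole moment generating function (MGF), $M(s,t)=\langle e^{sQ}\rangle_t$, under the hypothesis of maximum entropy production (MEP). MEP means that the dynamical map $\Phi_t$ sends each thermal state $\rho^\beta=e^{-\beta H}/Z(\beta)$ to a thermal state $\rho^{\phi_t(\beta)}$. They showed that the MGF then equals
\begin{equation}
\label{MEP}
M_{\rm MEP}(s,t)=\frac{Z(x)}{Z(\beta_1)}\frac{Z(b-s)}{Z(b)},
\end{equation}
where, here and below,
\[
x=\beta_1+s,\qquad y=\beta_2-s,\qquad b=\phi_t(x).
\]
This hypothesis is also known as canonical invariance, and it is very restrictive. For discrete master equations with detailed balance (DB), it requires equally spaced levels, special degeneracies and transitions between neighboring levels only \cite{AOSW,vK}; see also Ref.~\cite{PK}.

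In this letter, we show that the partition function and the law of cooling generically determine $P_t(Q)$ without MEP. We use the two-point measurement protocol of Ref.~\cite{SMV}. The energy is measured in the state $\rho^{\beta_1}$, the system relaxes for a time $t$ in the reservoir at $\beta_2$, and the energy is measured again. The heat is the second outcome minus the first. Since the evolving state need not be thermal, we define the law of cooling $\phi_t$ through its mean energy alone:
\begin{equation}
\label{law}
U(\phi_t(\beta))=\tr[H\Phi_t(\rho^\beta)],\qquad U=-\partial_\beta\ln Z .
\end{equation}
The dependence on $\beta_2$ is left implicit. For Markovian dynamics with DB, the mean energy is a sum of exponentials with distinct rates $\lambda_k$,
\begin{equation}
\label{modes}
U(\phi_t(\beta))=U(\beta_2)+\sum_k a_k(\beta)\,e^{-\lambda_kt},
\end{equation}
where identically vanishing amplitudes are omitted. Put $w_k=-a_k'(\beta_2)$ and $\cN=Z(x)Z(y)/[Z(\beta_1)Z(\beta_2)]$. Our main result is the identity
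\begin{multline}
\label{main}
M(s,t)=M_{\rm MEP}(s,t)\\
+\cN\sum_k\frac{a_k(y)}{w_k}\Big[a_k(x)e^{-\lambda_kt}-a_k(b)\Big],
\end{multline}
in which every quantity is read from $Z$ and $\phi_t$. We prove the following statements about it.

(i) Equation (\ref{main}) holds under MEP, where each term of the sum vanishes. It also holds whenever the amplitudes obey, for all $\beta$, the sum rule
\begin{equation}
\label{rule}
1+\sum_k\frac{a_k(\beta)^2}{w_k}=\frac{Z(2\beta-\beta_2)Z(\beta_2)}{Z(\beta)^2}.
\end{equation}

(ii) For every finite spectrum and every connected graph of allowed transitions, the sum rule holds for almost all rates with DB. If there are at least three distinct energies, MEP holds for almost none.

(iii) If all transition rates are positive and the sum rule fails, then $Z$ and $\phi_t$ do not determine $P_t(Q)$.

(iv) For every dynamics with DB, the law of cooling at finitely many times gives upper and lower bounds on $M(s,t)$. Under the sum rule they coincide once enough times are used.

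Two checks of (\ref{main}) follow from $a_k(\beta_2)=0$. At $s=0$ we have $y=\beta_2$, so $M=1$. At $s=\Delta\beta$ we have $x=b=\beta_2$, so again $M=1$, which is the integral fluctuation theorem. After proving (i)--(iv) we apply them to spin systems. We then obtain analogous formulas without DB, and for unitary dynamics with a finite reservoir at any coupling strength.

\textit{Law of cooling.}---Unless stated otherwise, the system has finite dimension $d$ and $H$ is not a multiple of the identity. Inverse temperatures in the formulas may then be any real numbers. The function $U$ is strictly decreasing, and all levels remain populated in the dynamics we consider, so (\ref{law}) has a unique solution. The right side of (\ref{law}) is analytic in $\beta$, so it suffices to know it on an interval.

Let $T_t$ be the Heisenberg dual of $\Phi_t$. With $\rho_2=\rho^{\beta_2}$, define the inner product of observables
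\begin{equation}
\langle X,Y\rangle=\tr(\rho_2^{1/2}X\rho_2^{1/2}Y).
\end{equation}
By DB we mean that $T_t=e^{-t\cL}$, with $\cL$ self-adjoint and nonnegative, on some invariant real space of observables that contains all functions of $H$. The basic example is a Pauli master equation for the populations in an energy eigenbasis. This is the weak-coupling dynamics of a system with nondegenerate spectrum \cite{Davies}. There the space consists of the diagonal observables, and
\begin{equation}
\label{pauli}
(\cL X)_n=\sum_{m\ne n}W_{n\to m}(X_n-X_m).
\end{equation}
DB says that $g_{nm}=\pi_nW_{n\to m}$ is symmetric, where $\pi_n=e^{-\beta_2E_n}/Z(\beta_2)$.

We represent thermal states by the observables $f_\beta=\rho^\beta\rho_2^{-1}$, and write $h=H-U(\beta_2)$. Direct computation gives
\begin{gather}
\label{fprop}
\langle f_\beta,X\rangle=\tr(\rho^\beta X),\qquad
\partial_\beta f_\beta|_{\beta_2}=-h,\\
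\label{K}
K(\beta,\beta')\equiv\langle f_\beta,f_{\beta'}\rangle
=\frac{Z(\beta+\beta'-\beta_2)Z(\beta_2)}{Z(\beta)Z(\beta')}.
\end{gather}
Let $h_k$ be the nonzero orthogonal projections of $h$ on the eigenspaces of $\cL$, and let $\lambda_k$ be their eigenvalues. The $h_k$ are mutually orthogonal. They are also orthogonal to $1$, because $\cL1=0$ and $\langle1,h\rangle=0$. Since $U(\phi_t(\beta))-U(\beta_2)=\langle f_\beta,T_th\rangle$, we obtain (\ref{modes}) with
\begin{equation}
\label{aw}
a_k(\beta)=\langle f_\beta,h_k\rangle,\qquad
w_k=\langle h,h_k\rangle=\|h_k\|^2>0 .
\end{equation}
Overlaps of thermal states with relaxation modes are familiar from the theory of the Mpemba effect \cite{LuRaz}. What matters here is that the law of cooling supplies the norms of the modes as well. It therefore fixes the matrix elements, between thermal states, of the orthogonal projector
\begin{equation}
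\label{proj}
\Pi X=\langle1,X\rangle+\sum_k\frac{\langle h_k,X\rangle}{w_k}\,h_k .
\end{equation}
The range of $\Pi$ is the invariant subspace $\cV={\rm span}\{1,H,\cL H,\cL^2H,\dots\}$. By (\ref{K}) and (\ref{aw}), the right side of (\ref{rule}) minus its left side equals $\|(1-\Pi)f_\beta\|^2$. The $f_\beta$ span the functions of $H$, so the sum rule says precisely that every function of $H$ lies in $\cV$.

\textit{Heat distribution.}---We now prove (i). As in Ref.~\cite{SMV}, the factor $e^{-sE}$ from the first measurement can be absorbed in the initial Boltzmann weight. For any dynamics this gives
\begin{equation}
\label{tpm}
M(s,t)=\frac{Z(x)}{Z(\beta_1)}\,\tr[e^{sH}\Phi_t(\rho^x)].
\end{equation}
Now $e^{sH}=f_y\,Z(y)/Z(\beta_2)$, so DB yields
\begin{equation}
\label{kernel}
M(s,t)=\cN\langle T_tf_x,f_y\rangle ,
\end{equation}
while (\ref{K}) gives $M_{\rm MEP}=\cN\langle f_b,f_y\rangle$. Their difference is $\cN\langle\chi,f_y\rangle$, where $\chi=T_tf_x-f_b$ satisfies
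\begin{equation}
\langle\chi,1\rangle=0,\qquad
\langle\chi,h_k\rangle=a_k(x)e^{-\lambda_kt}-a_k(b).
\end{equation}
Split $f_y=\Pi f_y+(1-\Pi)f_y$. By (\ref{proj}), the first part contributes the sum in (\ref{main}). Hence the left side of (\ref{main}) minus its right side is exactly
\begin{equation}
\label{rem}
\cN\,\langle\chi,(1-\Pi)f_y\rangle .
\end{equation}
MEP makes the first factor vanish, and the sum rule makes the second vanish. This proves (i).

Under the sum rule we may also insert $f_y=\Pi f_y$ directly in (\ref{kernel}), which gives the shorter form
\begin{equation}
\label{short}
M(s,t)=\cN\Big[1+\sum_k\frac{a_k(x)a_k(y)}{w_k}e^{-\lambda_kt}\Big].
\end{equation}
Its symmetry under $x\leftrightarrow y$ is the detailed fluctuation theorem, $M(\Delta\beta-s,t)=M(s,t)$. To invert it, expand $Z(\beta)=\sum_E\Omega(E)e^{-\beta E}$ and $Z(\beta)a_k(\beta)=\sum_E\alpha_k(E)e^{-\beta E}$ over the distinct energies. Collecting the coefficient of $e^{sQ}$ in (\ref{short}), we find
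\begin{multline}
\label{PQ}
P_t(Q)=\sum_{E'-E=Q}\frac{e^{-\beta_1E-\beta_2E'}}{Z(\beta_1)Z(\beta_2)}\\
\times\Big[\Omega(E)\Omega(E')+\sum_k\frac{\alpha_k(E)\alpha_k(E')}{w_k}e^{-\lambda_kt}\Big].
\end{multline}

The derivation of (\ref{main}) and (\ref{short}) extends to infinite spectra, provided $Z(\beta)<\infty$ for $\beta>0$ and $\cL$ has a complete set of eigenvectors. For $\beta>\beta_2/2$ the norm of $f_\beta$ is finite, and the series converge by the Cauchy--Schwarz inequality. If the sum rule holds for these $\beta$, then (\ref{short}) holds for $\beta_2/2-\beta_1<s<\beta_2/2$, an interval that determines $P_t(Q)$. Equation (\ref{main}) needs $b>\beta_2/2$ in addition.

\textit{Generic dynamics.}---To prove (ii), fix the energies $E_1,\dots,E_d$, which may be degenerate, and a connected graph on the $d$ states. The dynamics (\ref{pauli}) with DB are parametrized by one positive number $g_{nm}$ per edge. ``Almost all'' refers to Lebesgue measure on these numbers. Consider
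\begin{equation}
\label{det}
D=\det\,[\,1,\,H,\,\cL H,\,\dots,\,\cL^{d-2}H\,].
\end{equation}
If $D\neq0$, then $\cV$ contains every diagonal observable and the sum rule holds. This is a rank condition of Kalman's type \cite{Kalman}. Since $D$ is a polynomial in the $g_{nm}$, it either vanishes identically or vanishes only on a closed set of measure zero. Part A of the Supplemental Material constructs, for any energies and any connected graph, a point with $D\neq0$. So the sum rule holds almost everywhere.

Under MEP, on the other hand, $T_tf_\beta=f_{\phi_t(\beta)}$. Differentiating at $\beta_2$ gives $T_th=\phi_t'(\beta_2)h$, so $\cV$ has dimension two. With three or more distinct energies this forces $D=0$, which completes the proof of (ii).

For (iii), suppose that all $W_{n\to m}$, $n\ne m$, are positive and that $\xi=(1-\Pi)f_{\beta_0}\neq0$ for some $\beta_0$. For small $\epsilon\neq0$ the rates
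\begin{equation}
W'_{n\to m}=W_{n\to m}-\epsilon\,\xi_n\xi_m\pi_m
\end{equation}
are positive and satisfy DB. Because $\langle\xi,1\rangle=0$, their generator is $\cL'X=\cL X+\epsilon\langle\xi,X\rangle\xi$. It agrees with $\cL$ on $\cV$, so the two dynamics have the same law of cooling for all $t$ and $\beta$. By (\ref{kernel}), however, their values of $\partial_tM$ at $t=0$ differ by $-\epsilon\cN\langle f_x,\xi\rangle\langle\xi,f_y\rangle$. For any $\beta_1$, both overlaps are nonzero analytic functions of $s$, and so is their product. The heat distributions therefore differ. For positive rates, the sum rule is thus necessary and sufficient for $Z$ and $\phi_t$, at the given $\beta_2$, to determine the heat statistics.

\textit{Bounds from finitely many times.}---Statement (iv) needs neither the sum rule nor the decomposition (\ref{modes}). Let $R_t(\beta)=U(\phi_t(\beta))-U(\beta_2)$ and $C_t=-R_t'(\beta_2)=\langle h,T_th\rangle$. Choose distinct times $\tau_1,\dots,\tau_\ell\geq0$, and form the vector and matrix
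\begin{equation}
[\bm R_t(\beta)]_j=R_{t+\tau_j}(\beta),\qquad
[G_t]_{ij}=C_{t+\tau_i+\tau_j}.
\end{equation}
Let $\bm u_\beta$ solve $G_0\bm u_\beta=\bm R_0(\beta)$, and define
\begin{align}
\kappa(\beta,\beta')&=K(\beta,\beta')-1-\bm u_\beta\cdot\bm R_0(\beta'),\\
S_t&=1+\bm u_x\cdot\bm R_t(y)+\bm u_y\cdot\bm R_t(x)\nonumber\\
&\quad-\bm u_x\cdot G_t\bm u_y .
\end{align}
Then every dynamics with DB obeys
\begin{equation}
\label{bound}
\Big|\frac{M(s,t)}{\cN}-S_t-\frac{\kappa(x,y)}{2}\Big|
\leq\frac{\sqrt{\kappa(x,x)\kappa(y,y)}}{2}.
\end{equation}

To see this, note that the equations for $\bm u_\beta$ are the normal equations for the orthogonal projection of $f_\beta$ on the span of $1$ and the $T_{\tau_j}h$. They are therefore solvable, and the projection is $p_\beta=1+\sum_j[\bm u_\beta]_jT_{\tau_j}h$. With $q_\beta=f_\beta-p_\beta$ we have $\kappa(\beta,\beta')=\langle q_\beta,q_{\beta'}\rangle$ and
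\[
S_t=\langle p_x,T_tf_y\rangle+\langle f_x,T_tp_y\rangle-\langle p_x,T_tp_y\rangle .
\]
Hence $M/\cN-S_t=\langle q_x,T_tq_y\rangle$. Since $0\leq T_t\leq1$, the operator $T_t-\frac12$ has norm at most $\frac12$, and (\ref{bound}) follows.

Adding a time cannot increase the right side of (\ref{bound}). When $\ell$ reaches the number of modes in (\ref{modes}), the generalized Vandermonde matrix $e^{-\lambda_k\tau_j}$ is invertible, so $p_\beta=\Pi f_\beta$. Under the sum rule $\kappa$ then vanishes, and $M=\cN S_t$ exactly.

\textit{Spin one.}---The simplest example beyond MEP has energies $E_n=n\omega$, $n=0,1,2$, and jump operators proportional to the spin-one ladder operators. Both downward rates equal $\gamma$ and both upward rates equal $q\gamma$, where $q=e^{-\beta_2\omega}<1$. The nonconstant eigenvectors $\psi_\pm$ of (\ref{pauli}) have increments $\sqrt q$ from $n=0$ to $1$, and $\pm1$ from $n=1$ to $2$. Their eigenvalues are $\lambda_\pm=\gamma(1+q\mp\sqrt q)$. Expanding $h$ in them gives
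\begin{equation}
a_\pm(\beta)=\frac{\omega}{2}\big(q^{-1/2}\pm1\big)A_\pm(\beta),
\end{equation}
where $A_\pm=\sqrt q\,\delta_1\pm\delta_2$, and $\delta_j(\beta)$ is the probability of $n\geq j$ in $\rho^\beta$ minus that in $\rho_2$. The mean energy contains two exponentials, so MEP fails and the sum rule holds. Using $\langle\psi_\pm,\cL\psi_\pm\rangle=2\gamma q^2/Z(\beta_2)$, Eq.~(\ref{short}) becomes
\begin{equation}
\frac{M}{\cN}=1+\frac{Z(\beta_2)}{2\gamma q^2}\sum_\pm\lambda_\pm e^{-\lambda_\pm t}A_\pm(x)A_\pm(y).
\end{equation}

\textit{Interacting spins.}---In a many-body system the rates are not independent parameters, so (ii) does not apply directly. Its conclusion nevertheless survives. Take $N$ spins $1/2$, each coupled through $\sigma_i^x$ to its own Ohmic reservoir at $\beta_2>0$:
\begin{equation}
\label{ohmic}
W_{n\to m}=\sum_i\gamma_i\,|\langle m|\sigma^x_i|n\rangle|^2\,\Gamma(E_m-E_n),
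\end{equation}
with $\Gamma(u)=u/(e^{\beta_2u}-1)$. Let $H$ range over any real linear space of Hamiltonians that contains all $\sigma_i^z$ and all $\sigma_i^z\sigma_j^z$, $i<j$. An example is the family of transverse-field Ising models
\begin{equation}
H=\sum_i(B_i\sigma_i^z+B'_i\sigma_i^x)+\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z .
\end{equation}
Part B of the Supplemental Material proves that, for almost every $H$ in such a space and almost all $\gamma_i>0$, the spectrum is nondegenerate and $D\neq0$. Equations (\ref{main}), (\ref{short}) and (\ref{PQ}) are therefore exact for these interacting systems, for every $N$.

\textit{Harmonic reservoirs.}---If the law of cooling is also known as a function of $\beta_2$, the exceptional set disappears for the standard reservoir model. Let the spectrum be nondegenerate. For $\omega=E_m-E_n>0$, let the upward and downward rates be $\gamma_{mn}\bar n(\beta_2\omega)$ and $\gamma_{mn}[1+\bar n(\beta_2\omega)]$. Here $\bar n(u)=1/(e^u-1)$, and the $\gamma_{mn}\geq0$ are unknown constants independent of temperature. The initial heat current $I(\beta,\beta_2)=\partial_tU(\phi_t(\beta))|_{t=0}$ satisfies
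\[
Z(\beta)I=\sum_{E_m>E_n}\gamma_{mn}\,\omega\,
\big[\bar n\,(1-e^{-\beta\omega})e^{-\beta E_n}-e^{-\beta E_m}\big].
\]
As in Chen's solution of the inverse blackbody problem \cite{Chen}, we use the M\"obius function $\mu$ and the identity $\sum_{j\geq1}\mu(j)\bar n(ju)=e^{-u}$, valid for $u>0$. This gives
\begin{multline}
Z(\beta)\sum_{j\geq1}\mu(j)\big[I(\beta,j\beta_2)-I(\beta,\infty)\big]\\
=\sum_{E_m>E_n}\gamma_{mn}\,\omega\,(1-e^{-\beta\omega})\,e^{-\beta E_n-\beta_2\omega}.
\end{multline}
The dependence on $\beta_2$ separates the different $\omega$. After division by $1-e^{-\beta\omega}$, the dependence on $\beta$ separates the different $E_n$. Every $\gamma_{mn}$ is thus determined by $Z$ and the law of cooling, and so is $M(s,t)$, through (\ref{tpm}).

\textit{Broken detailed balance.}---Consider (\ref{pauli}) with a nondegenerate spectrum and arbitrary rates. Suppose that for some times $\tau_j$ and coefficients $c_j(s)$,
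\begin{equation}
\label{lin}
\frac{Z(\beta-s)}{Z(\beta)}=c_0(s)+\sum_{j\geq1}c_j(s)\,U(\phi_{\tau_j}(\beta))
\end{equation}
for all $\beta$. The functions $e^{-\beta E_n}$ are linearly independent, so (\ref{lin}) is equivalent to $e^{sH}=c_0+\sum_jc_jT_{\tau_j}H$. Take the trace of this identity against $\Phi_t(\rho^x)-\rho^b$ and use (\ref{tpm}). The result is
\begin{multline}
\label{noDB}
M(s,t)=M_{\rm MEP}(s,t)+\frac{Z(x)}{Z(\beta_1)}\sum_{j\geq1}c_j(s)\\
\times\Big[U(\phi_{t+\tau_j}(x))-U\big(\phi_{\tau_j}(\phi_t(x))\big)\Big].
\end{multline}
The correction to (\ref{MEP}) thus measures the failure of the law of cooling to compose in time. Under MEP each bracket vanishes.

The linear system (\ref{lin}) is generically solvable. For $\tau_j=(j-1)\tau$, $j=1,\dots,d-1$, column operations give
\begin{multline*}
\det[1,H,T_\tau H,\dots,T_\tau^{d-2}H]\\
=(-\tau)^{(d-1)(d-2)/2}\,[D+O(\tau)].
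\end{multline*}
If $D\neq0$, this analytic function of $\tau$ has only isolated zeros, and for all other $\tau$ Eq.~(\ref{lin}) has a unique solution. Moreover, $D$ is a polynomial in the rates that is nonzero at a point with DB. Hence $D\ne0$ for almost all rates on any connected graph of two-way transitions. The same holds within the linear subspace of rates that keep $\rho_2$ stationary.

\textit{Strong coupling.}---Finally, let the system and a reservoir of finite dimension $d_B$ evolve unitarily under a time-independent Hamiltonian $H+H_B+V$. The reservoir starts uncorrelated with the system, in its thermal state $\rho_B^{\beta_2}$. The variable $Q$ is still the measured change of $H$, which now differs from the energy lost by the reservoir by a contribution of $V$. Let $\mathcal E_i$ be the total energies, and take matrix elements in the corresponding eigenbasis. Assume that the gaps $\omega=\mathcal E_i-\mathcal E_j$, $i\ne j$, are all distinct, and that $H_{ij}\neq0$ for $i\neq j$.

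The mean energy (\ref{law}) is then a constant plus $\sum_\omega a_\omega(\beta,\beta_2)e^{-i\omega t}$, with
\begin{equation}
a_\omega(\beta,\beta_2)=(\rho^\beta\otimes\rho_B^{\beta_2})_{ij}H_{ji}.
\end{equation}
These amplitudes are analytic in both arguments, so their values on an open set fix them at $\beta_2=0$. There we have
\begin{gather*}
w_\omega\equiv-\partial_\beta a_\omega(\beta,0)\big|_{\beta=0}=\frac{|H_{ij}|^2}{Z(0)d_B},\\
a_\omega(-s,0)^*=\frac{(e^{sH})_{ji}H_{ij}}{Z(-s)d_B}.
\end{gather*}
The trace in (\ref{tpm}) is a constant plus $\sum_{i\neq j}(\rho^x\otimes\rho_B^{\beta_2})_{ij}(e^{sH})_{ji}e^{-i\omega t}$. We eliminate the matrix elements with the last three equations and fix the constant by $M(s,0)=1$:
\begin{multline}
\label{strong}
M(s,t)=1-\frac{Z(x)Z(-s)}{Z(\beta_1)Z(0)}\\
\times\sum_\omega\frac{a_\omega(x,\beta_2)\,a_\omega(-s,0)^*}{w_\omega}\,(1-e^{-i\omega t}).
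\end{multline}
Both assumptions hold for almost every Hermitian $V$. Indeed, under Lebesgue measure on Hermitian matrices the eigenvalues have a density and the eigenbasis is Haar distributed. Each $|H_{ij}|^2$ is an analytic function on the unitary group, and it is not identically zero because $H$ is not a multiple of the identity. Time traces of mean values have been used before to identify Hamiltonians within a parametrized model \cite{Zhang}. Equation (\ref{strong}) requires no model of $H_B$ or $V$.

\textit{Conclusions and Perspectives.}---The partition function and the law of cooling determine the heat distribution well beyond the case of maximum entropy production. Equation (\ref{main}) extends the result of Ref.~\cite{SMV} from a null set of master equations with DB to a set of full measure. Its validity can be certified by the sum rule (\ref{rule}), and the remaining cases obey the bounds (\ref{bound}). Equations (\ref{noDB}) and (\ref{strong}) show that DB, the Markov property and weak coupling are not essential either.

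All of these statements assume exact knowledge of the mean energy. The number of modes can grow exponentially with the number of particles, and resolving all of them from noisy data will then be impractical. Equation (\ref{bound}) controls the error made by using fewer, but we have not analyzed its sensitivity to noise. It also remains open whether the sum rule is generic for spin models restricted to short-range interactions.

\section*{Supplemental Material}

Call a self-adjoint generator \emph{resolved} if its eigenvalues are simple and each nonconstant eigenvector has nonzero overlap with $H$. A resolved generator has $D\neq0$: in its eigenbasis, (\ref{det}) is the product of these overlaps and a Vandermonde determinant, up to a nonzero factor.

We use three standard facts. First, a real analytic function on a connected domain vanishes identically or on a null set. Second, a Hermitian matrix family $A+\epsilon B$ has eigenvalues and orthonormal eigenvectors that can be chosen analytic for all real $\epsilon$ (Rellich's theorem \cite{Kato}). Third, for the branches that start in $\ker A$, the initial eigenvectors and the initial slopes of the eigenvalues are the eigenvectors and eigenvalues of $B$ compressed to $\ker A$ \cite{Kato}.

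\textit{A. A resolved generator on any connected graph.}---Generic simplicity of the spectrum of a weighted graph Laplacian is known \cite{Poignard}, and we use a perturbation argument in the same spirit. We also need nonzero overlaps with a prescribed vector $H$.

We grow a spanning tree and set $g_{nm}=0$ off the tree, which suffices to show that the polynomial $D$ is nonzero. On a subset of states we use the inner product $\sum_n\pi_nX_nY_n$ restricted to that subset. Since the graph is connected and $H$ is not constant, some edge joins two different energies. The generator on that edge alone is resolved.

Suppose the generator on a subtree $S$, $|S|\geq2$, is resolved, with nonconstant orthonormal eigenvectors $\psi_k$ and eigenvalues $\lambda_k>0$. Attach a new vertex $v$ to a neighbor $u\in S$ with $g_{uv}=\epsilon$. The new generator is
\[
\cL_\epsilon X=\cL_0X+\epsilon\langle\zeta,X\rangle\zeta,\qquad
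\zeta=\delta_u/\pi_u-\delta_v/\pi_v ,
\]
where $\delta_u$ is the indicator of $u$. The operator $\cL_0$ has the eigenvectors $\psi_k$, extended by zero, and a two-dimensional kernel.

For small $\epsilon>0$, the eigenvalues near the $\lambda_k$ stay simple and their eigenvectors keep nonzero overlaps with $H$. The kernel splits into the constant vector and one eigenvector $\psi$. Its eigenvalue $\lambda(\epsilon)$ tends to zero with $\epsilon$, and is positive because the new tree is connected. So $\lambda(\epsilon)$ is not an eigenvalue of $\cL_0$, and the eigenvalue equation gives $\psi\propto[\lambda(\epsilon)-\cL_0]^{-1}\zeta$. The overlap $\langle H,\psi\rangle$ is thus a nonzero multiple of $F(\lambda(\epsilon))$, where
\[
F(\lambda)=\langle H,(\lambda-\cL_0)^{-1}\zeta\rangle .
\]
This rational function has residue $\langle H,\psi_k\rangle\psi_k(u)$ at $\lambda_k$. If every $\psi_k(u)$ were zero, $\delta_u$ would be orthogonal to all $\psi_k$ and hence constant on $S$, which is impossible for $|S|\geq2$. So $F$ is not identically zero and has finitely many zeros. Therefore $F(\lambda(\epsilon))\neq0$ for all small $\epsilon>0$, and $\cL_\epsilon$ is resolved. Induction on $|S|$ completes the construction.

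\textit{B. Interacting spins.}---We first find one resolved example among the classical Hamiltonians $H=\sum_iB_i\sigma_i+\sum_{i<j}J_{ij}\sigma_i\sigma_j$, with $\sigma_i=\pm1$. In the product basis, (\ref{ohmic}) gives $\cL=\sum_i\gamma_i\cL_i$. Here $\cL_i$ flips spin $i$ at the rate $\Gamma(\Delta E)$, where $\Delta E$ is the energy change. Each $\cL_i$ is self-adjoint and nonnegative, and its kernel consists of the functions independent of $\sigma_i$.

Let $\cF_k$ be the space of functions of $\sigma_k,\dots,\sigma_N$, with $\cF_{N+1}$ the constants, and let $\Pi_k$ be the orthogonal projector on $\cF_k$. For a configuration $\eta$ of the spins $k+1,\dots,N$, define
\[
\psi_{k\eta}=\bm 1_\eta\,(\sigma_k-m_{k\eta}),
\]
where $\bm 1_\eta$ is the indicator of $\eta$ and $m_{k\eta}$ is the thermal mean of $\sigma_k$ given $\eta$. These functions form an orthogonal basis of the orthogonal complement of $\cF_{k+1}$ in $\cF_k$. The operator $\Pi_k\cL_k\Pi_k$ annihilates $\cF_{k+1}$ and commutes with multiplication by each $\bm 1_\eta$. Hence each $\psi_{k\eta}$ is an eigenvector of it, with an eigenvalue $\nu_{k\eta}>0$.

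The following quantities are real analytic in $(B,J)$, and none vanishes identically.

(a) The overlaps $\langle\psi_{k\eta},H\rangle$. At $J=0$ they equal $B_k\|\psi_{k\eta}\|^2$.

(b) The differences $\nu_{k\eta}-\nu_{k\eta'}$ for $\eta\neq\eta'$. Choose $j>k$ with $\eta_j\neq\eta_j'$, and set all parameters except $B_k$ and $J_{kj}$ to zero. Then $\nu_{k\eta}=u\coth(\beta_2u/2)$ with $u=2(B_k+J_{kj}\eta_j)$. This is strictly increasing in $|u|$, so the difference is nonzero when $B_kJ_{kj}\neq0$.

(c) The energy differences between distinct configurations, as is seen at $J=0$.

Fix $(B,J)$ at which all of them are nonzero, and call the Hamiltonian $H_0$. We show by downward induction on $k$ that positive $\gamma_k,\dots,\gamma_N$ can be chosen so that
\[
\mathcal A_k=\Pi_k\sum_{i\geq k}\gamma_i\cL_i\,\Pi_k
\]
is resolved on $\cF_k$. For $k=N$ this follows from (a). Given $\gamma_{k+1},\dots,\gamma_N$, put $\gamma_k=1/\epsilon$, so that
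\[
\epsilon\mathcal A_k=\Pi_k\cL_k\Pi_k+\epsilon\,\Pi_k\sum_{i>k}\gamma_i\cL_i\,\Pi_k .
\]
On $\cF_k$, the first term has kernel $\cF_{k+1}$, and its nonzero eigenvalues are simple by (b). The perturbation compressed to that kernel is $\mathcal A_{k+1}$, which has simple spectrum. For small $\epsilon>0$ the spectrum of $\mathcal A_k$ is therefore simple. Its eigenvectors tend to the normalized $\psi_{k\eta}$ and to the eigenvectors of $\mathcal A_{k+1}$, and the constant remains an exact eigenvector. The other limits overlap with $H_0$, by (a) and the induction hypothesis. So $\mathcal A_k$ is resolved for small $\epsilon>0$. At $k=1$ we obtain a resolved $\cL$, for a Hamiltonian $H_0$ that is nondegenerate by (c).

Now keep these $\gamma_i$, and consider any line $H_0+\theta X$ in the given space of quantum Hamiltonians. By Rellich's theorem, the energies, the rates (\ref{ohmic}) and $D$ are analytic for all real $\theta$. The energy differences and $D$ are nonzero at $\theta=0$, so they vanish only at isolated $\theta$. Integration in polar coordinates about $H_0$ shows that almost every $H$ is nondegenerate and has $D\neq0$. For each such $H$, $D$ is a nonzero polynomial in the $\gamma_i$, so it is nonzero for almost all of them.

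\end{document}
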